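\documentclass{amsart}

\usepackage[english]{babel}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\s}{\sigma}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\up}[1]{^{\uparrow #1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem{example}{Example}[section]

\title[The Hammersley--Clifford theorem for strongly irreducible SFT]{The Hammersley--Clifford theorem for strongly irreducible\\ two-dimensional subshifts of finite type}
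\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Hammersley--Clifford theorem says that a Markov random field without forbidden patterns is a Gibbs measure. It can fail under hard constraints, and the known extensions require a special combinatorial form of the constraints. We prove that in dimension two a mixing condition is enough: every shift-invariant Markov random field whose support is a strongly irreducible subshift of finite type is Gibbs for a shift-invariant interaction of finite range. We also prove that every such subshift has the generalized pivot property and satisfies Sullivan's representation theorem for continuous cocycles. The three results come from a normal form: finitely many rounds of local modifications turn any configuration into a flat connection with values in a finite group.
\end{abstract}

\maketitle

\section*{Introduction}

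A probability measure on $\A^{\Z^d}$, with $\A$ finite, is a Markov random field if the conditional law of a finite region, given the outside, depends only on the boundary of the region. It is a Gibbs measure if these conditional laws are given by an energy which is a sum of local terms. Gibbs measures with finite range are Markov. The theorem of Hammersley and Clifford~\cite{HC71} gives the converse when every pattern has positive probability, and more generally when the support has a safe symbol. Moussouris~\cite{Mou74} observed that some hypothesis on the support is needed, already on a finite graph.

In dimension $1$, shift-invariance is a sufficient hypothesis. Chandgotia, Han, Marcus, Meyerovitch and Pavlov~\cite{CHMMP14} proved that every stationary Markov random field on a finite alphabet is a Markov chain, hence a Gibbs measure.

The situation is different in dimension $2$. Chandgotia and Meyerovitch~\cite{CM16} constructed a shift-invariant Markov random field which is not Gibbs for any shift-invariant interaction of finite range. They also expressed the problem in terms of cocycles, and related it to the generalized pivot property: any finite modification of a configuration can be carried out by a sequence of modifications of bounded size. Their work leaves the question of whether a mixing condition on the support restores the theorem. The standard condition of this kind is strong irreducibility~\cite{BS94}, which asks that two patterns can be glued as soon as they are separated by a fixed distance. To our knowledge, both the Gibbs property and the generalized pivot property were open for strongly irreducible subshifts of finite type in every dimension $d\geq2$. Our main result, Theorem~\ref{theorem.main}, establishes both for $d=2$.

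The earlier positive results rely on a local way of repairing configurations. Chandgotia~\cite{Cha17} extended the Hammersley--Clifford theorem by means of a folding operation on the constraints. Brice\~no~\cite{Bri18} obtained the generalized pivot property from topological strong spatial mixing, which is strictly stronger than strong irreducibility, and the case of proper colourings is studied in~\cite{ABCMS21}. Barbieri, G\'omez, Marcus, Meyerovitch and Taati~\cite{BGMMT21} extended Sullivan's theorem~\cite{Sul73} on continuous specifications to single-site fillable subshifts of finite type with the pivot property. In dimension $2$, Theorem~\ref{theorem.sullivan} replaces these two hypotheses by strong irreducibility.

The difficulty is that strong irreducibility says nothing about the content of the gap between two glued patterns. This content cannot always be chosen by a local rule; the subshifts where it can are the contractible subshifts of Poirier and Salo~\cite{PS24}. We proceed as follows. After a recoding, the subshift contains a constant configuration. We look at periodic horizontal walls drawn on this background, and we identify two walls when each can be continued into the other. Gluing lets any wall, however thick, pass through a column with only two unknown letters. So there are finitely many classes of walls, and stacking makes them a group $G$. We then erase the interiors of the bricks of a large brick pattern, and we give a standard shape to what remains between the bricks. The result is a labelling of the edges of a square lattice by $G$, with trivial product around each face. Such a labelling comes from an unconstrained $G$-valued function on the vertices, and for these functions the classical arguments apply.

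Attaching a group to a two-dimensional system of local rules is an old idea, see~\cite{CL90,GP95,Sch95}. What we need here is a converse statement: the group accounts for every obstruction to local modifications. The proof uses finite type and dimension $2$ in an essential way, and we make no claim for $d\geq3$, where even the existence of periodic points is an open problem~\cite{Hoc25}.

Section~\ref{section.subshifts} contains the definitions and the passage from measures to cocycles. In Section~\ref{section.walls} we build the group of walls and the normal form. Section~\ref{section.main} deduces the theorems. The conclusions that are used later are recorded as facts along the way.

\section{Subshifts and cocycles on them}\label{section.subshifts}

\subsection{Subshifts and mixing conditions}

Let $\A$ be a finite alphabet. The group $\Z^2$ acts on the configurations $x\in\A^{\Z^2}$ by $\s^v(x)_u=x_{u+v}$, and a \emph{subshift} is a nonempty closed invariant set. It is a \emph{subshift of finite type} (SFT) if it is defined by finitely many forbidden patterns. We use the $\ell^\infty$ distance on $\Z^2$, and $F^{+r}$ denotes the set of sites at distance at most $r$ from $F$. Intervals are intervals of integers, and a \emph{rectangle} is a product of two finite intervals.

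\begin{definition}
A subshift $X$ is \emph{strongly irreducible} if there is $k\geq 0$ such that for all $x,y\in X$ and all $F\subset\Z^2$, some $z\in X$ is equal to $y$ on $F$ and to $x$ outside $F^{+k}$. It has the \emph{uniform filling property}~\cite{RS01} if this holds for all rectangles $F$.
\end{definition}

Only rectangles will be used in the proofs.

For $x,y\in X$ put $\Diff(x,y)=\{v:x_v\neq y_v\}$. The pair $(x,y)$ is \emph{asymptotic} if this set is finite. It is a \emph{move of size $\rho$} if this set is contained in a $\rho\times\rho$ square.

\begin{definition}
A subshift $X$ has the \emph{generalized pivot property} if, for some $\rho$, every asymptotic pair is joined by a finite sequence of configurations of $X$ in which consecutive terms form a move of size $\rho$.
\end{definition}

\begin{example}\label{example.flat}
Let $G$ be a finite group. To $h\in G^{\Z^2}$ associate the configuration
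$$x_v=\left(h_v^{-1}h_{v+(1,0)},\ h_v^{-1}h_{v+(0,1)}\right).$$
These configurations are the \emph{flat connections}, that is the labellings of the edges of $\Z^2$ with trivial product around each unit square. They form an SFT. It is strongly irreducible, since the functions $h$ can be glued freely. No letter can be changed alone, so for $G\neq\{1\}$ there is no safe symbol, and moves of size $1$ do not suffice.
\end{example}

\subsection{Cocycles and interactions}

\begin{definition}
A \emph{cocycle} on $X$ is a real function $\Delta$ on the asymptotic pairs such that $\Delta(x,z)=\Delta(x,y)+\Delta(y,z)$. It is
\begin{itemize}
\item \emph{invariant} if $\Delta(\s^vx,\s^vy)=\Delta(x,y)$ for all $v\in\Z^2$;
\item \emph{Markov of range $r\geq1$} if $\Delta(x,y)$ depends only on the set $F=\Diff(x,y)$ and on the restrictions of $x$ and $y$ to $F^{+r}$;
\item \emph{continuous} if for each finite $F$ it is continuous on the compact set $\{(x,y):\Diff(x,y)\subset F\}$.
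\end{itemize}
\end{definition}

A function $\varphi:X\to\R$ is \emph{local} if it depends on finitely many coordinates. For a subgroup $\Lambda\subset\Z^2$ of finite index, it defines the cocycle
$$d_\Lambda\varphi(x,y)=\sum_{v\in\Lambda}\big(\varphi(\s^vy)-\varphi(\s^vx)\big).$$
We write $d\varphi$ when $\Lambda=\Z^2$. The translates of $\varphi$ form a shift-invariant interaction of finite range, and the cocycles $d\varphi$ are exactly the energy differences of such interactions.

We say that a cocycle is \emph{periodically Gibbs} if it is of the form $d_\Lambda\varphi$. One can always replace $\Lambda$ by a subgroup $\Lambda'$ of finite index, by summing the translates of $\varphi$ over representatives of $\Lambda/\Lambda'$. So these cocycles form a vector space. If $\Phi:X\to X$ is continuous and commutes with a subgroup of finite index of the shift, the same observation shows that $(x,y)\mapsto d_\Lambda\varphi(\Phi x,\Phi y)$ is periodically Gibbs. Finally, an invariant cocycle is equal to the average of its translates by representatives of $\Z^2/\Lambda$, which gives the following.

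\begin{fact}\label{fact.average}
If $d_\Lambda\varphi$ is invariant, then $d_\Lambda\varphi=d\left(\varphi/[\Z^2:\Lambda]\right)$.
\end{fact}

\subsection{Markov random fields}

Let $\mu$ be a shift-invariant probability measure on $\A^{\Z^2}$, with topological support $X$. It is a \emph{Markov random field} of range $r$ if for every finite $F$, the conditional law of $x_F$ given $x_{\Z^2\setminus F}$ depends only on $x_{F^{+r}\setminus F}$. Nearest-neighbour fields have range $1$ in this sense. The measure is \emph{Gibbs} on $X$ for the local function $\varphi$ if, for every finite $F$ and almost every $x$, this conditional law gives to each $y\in X$ with $\Diff(x,y)\subset F$ a probability proportional to $\exp(-d\varphi(x,y))$.

Following~\cite{CM16}, for an asymptotic pair in $X$ put
$$\Delta_\mu(x,y)=\log\frac{\mu[x_E]}{\mu[y_E]},$$
where $E$ is a finite set containing $\Diff(x,y)^{+r}$ and $[x_E]$ is the cylinder of $x$ on $E$. Both cylinders have positive measure, and by the Markov property the ratio does not depend on $E$. Hence $\Delta_\mu$ is an invariant Markov cocycle. Letting $E$ increase to $\Z^2$, we see that the conditional probabilities above are proportional to $\exp(-\Delta_\mu(x,y))$.

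\begin{fact}\label{fact.measure}
If every invariant Markov cocycle on $X$ is of the form $d\varphi$ with $\varphi$ local, then every shift-invariant Markov random field with support $X$ is Gibbs on $X$ for a local function.
\end{fact}

\subsection{Grouping of sites}\label{subsection.grouping}

Let $X$ be an SFT with the uniform filling property. For $N\geq1$, let $X^{[N]}$ be the subshift obtained by cutting $\Z^2$ into $N\times N$ blocks and regarding each block as a letter. It is the same space with the action of $N\Z^2$. The asymptotic pairs, the local functions, and the Markov or continuous cocycles are the same for $X$ and $X^{[N]}$.

If $N$ is large, $X^{[N]}$ has the two following properties, which we state for $X$.
\begin{itemize}
\item[(H1)] $X$ is defined by forbidden $2\times2$ patterns.
\item[(H2)] For all $x,y\in X$ and every rectangle $R$, some $z\in X$ is equal to $y$ on $R$ and to $x$ outside $R^{+1}$.
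\end{itemize}
A pattern is \emph{locally admissible} if it contains none of these forbidden patterns. Property (H1) allows \emph{splicing}: if $x,y\in X$ agree on $F^{+1}\setminus F$, the configuration equal to $y$ on $F$ and to $x$ elsewhere is in $X$. In particular, two configurations with a common row or column can be spliced along it.

It is known that such a subshift has a periodic point (see~\cite{Lig03}); we recall the argument. Take $x\in X$ and apply (H2) to $R=[0,|\A|^2]\times\{2\}$ and $y=\s^{(0,-2)}x$. In the resulting configuration, rows $0$ and $2$ agree over $[0,|\A|^2]$. Two abscissas $i<i'$ in this interval carry the same letters in rows $0$ and $1$. The rectangle $[i,i']\times[0,2]$ then has equal opposite sides, and repeating it gives a configuration of $X$ with finite orbit. After another grouping we obtain:
\begin{itemize}
\item[(H3)] $X$ contains the constant configuration $\zero$, for some letter $0$.
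\end{itemize}

\begin{fact}
Some $X^{[N]}$ satisfies \textup{(H1)}, \textup{(H2)} and \textup{(H3)}. These properties are preserved by further groupings.
\end{fact}

\section{Walls and bricks}\label{section.walls}

In this section $X$ satisfies (H1)--(H3). We show that local modifications reduce it to the subshift of Example~\ref{example.flat}, for a suitable finite group.

\subsection{Walls and transitions}

The \emph{support} of a configuration is the set of sites where its letter is not $0$.

\begin{definition}
A \emph{wall} is a horizontally periodic configuration of $X$ supported in finitely many rows. A \emph{transition} from a wall $a$ to a wall $b$ is a configuration of $X$, supported in finitely many rows, which is equal to $a$ on a left half-plane and to $b$ on a right half-plane. We write $a\to b$ if there is a transition from $a$ to $b$, and $a\sim b$ if $a\to b$ and $b\to a$.
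\end{definition}

A transition can be translated horizontally by any common multiple of the periods of its two walls. So transitions from $a$ to $b$ and from $b$ to $c$ can be moved far apart and spliced along a column. This \emph{concatenation} uses no new row. Therefore $\to$ is a preorder and $\sim$ is an equivalence relation. We denote by $G$ the set of classes and by $[a]$ the class of $a$.

\begin{proposition}\label{proposition.finite}
The set $G$ has at most $|\A|^2$ elements.
\end{proposition}

\begin{proof}
Let $a_1,\dots,a_k$ be walls with $k>|\A|^2$, all supported in $\Z\times[-n,n]$. By (H2) there is $z_i\in X$ which is zero on $R=\{0\}\times[-n,n]$ and equal to $a_i$ outside $R^{+1}$. Column $0$ of $z_i$ is zero except possibly at the heights $\pm(n+1)$. Hence $z_i$ and $z_j$ have the same column $0$ for some $i\neq j$. Splicing them along this column in both orders gives $a_i\to a_j$ and $a_j\to a_i$.
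\end{proof}

Translations act on the finite set $G$, so some subgroup $p\Z^2$ acts trivially. A grouping changes neither the walls nor the transitions. Replacing $X$ by $X^{[p]}$, we may assume:
\begin{itemize}
\item[(H4)] Every wall is equivalent to all its translates.
\end{itemize}
Now choose a wall in each class, taking $\zero$ in its own class. By (H4) we may suppose that these walls are all supported in $\Z\times[0,N-1]$ and have period $N$, for some $N$. One last grouping gives:
\begin{itemize}
\item[(H5)] Each class $g$ contains a \emph{standard wall} $w_g$, which has a constant letter $s_g$ on row $0$ and is zero elsewhere. The standard wall of the class of $\zero$ is $\zero$.
\end{itemize}
The letters $s_g$ are distinct. From now on $X$ satisfies (H1)--(H5), and $\A$ is its alphabet. We denote by $\W$ the finite set of walls supported in row $0$ whose period is at most $|\A|^2$. It contains the standard walls.

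\subsection{The group of walls}\label{subsection.group}

We write $a\up{n}$ for the configuration $a$ raised by $n$ rows. If two configurations of $X$ are supported on opposite sides of a row, their superposition is in $X$, and we denote it by a sum. A sum of transitions is a transition between the sums.

Let $a_1,\dots,a_k$ be walls. Using (H4), fix transitions in both directions between each $a_i$ and $a_i\up{1}$. Let $c_0$ be such that they are all supported in the rows $[-c_0,c_0]$, and put $n_0=2c_0+2$. Consider the \emph{stacks}
$$a_1\up{n_1}+\dots+a_k\up{n_k}\qquad\text{with } n_{i+1}-n_i\geq n_0 \text{ for all } i.$$
Raising one wall of such a stack by one row does not change the class, because the transitions involved are separated from the other walls by zero rows. Any two of these stacks can be brought to a common one by raising their walls one after the other, starting from the top and keeping the gaps at least $n_0$. So they all have the same class.

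If $a_i\to a_i'$ for each $i$, then stacking these transitions with large gaps gives a transition between the stacks. It follows that the class of a stack depends only on the classes of its walls. We define $[a][b]$ as the class of a stack with $a$ below and $b$ above. This product is associative, since both bracketings of $[a][b][c]$ give the class of a stack of three walls. Its neutral element is $1=[\zero]$. Moreover, it is monotone in each variable for the partial order that $\to$ induces on $G$.

From now on, $c_0$ and $n_0$ are chosen so that they work for all the walls of $\W$.

\begin{proposition}\label{proposition.group}
The monoid $G$ is a group, and $a\to b$ implies $a\sim b$.
\end{proposition}

\begin{proof}
Let $g\in G$ and $R=[0,|\A|^2]\times[-n_0,n_0]$. By (H2) there is $z\in X$ equal to $w_g$ on $R$ and zero outside $R^{+1}$. The columns $0,\dots,|\A|^2$ of $z$ can differ only at the heights $\pm(n_0+1)$, so two of them, $i<i'$, are equal. Repeating the columns $i,\dots,i'-1$ gives a wall $b$ which agrees with $z$ on column $i$. Since $z$ has finite support, splicing along this column gives $\zero\to b$ and $b\to\zero$.

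Apart from row $0$, the wall $b$ is zero outside the rows $\pm(n_0+1)$. Each of these two rows lies between zero rows, so it forms a wall on its own. Thus $b$ is a stack of three walls $u,w_g,v$ with $u,v\in\W$, and $[u]\,g\,[v]=1$. In a finite monoid a one-sided inverse is two-sided. Hence $g\,[v][u]=1$, and $g$ is invertible.

Finally suppose that $a\to b$ and put $k=[a]^{-1}[b]$. By monotonicity $1\to k\to k^2\to\dots\to k^{|G|}=1$, so $k=1$.
\end{proof}

\subsection{Standard edges and tiles}

The next proposition makes a standard letter appear in the middle of any long isolated row.

\begin{proposition}\label{proposition.edge}
There is a constant $c_1$ with the following property. Let $k\geq c_1$ and let $p$ be a locally admissible pattern on $[-k,k]\times\Z$ supported in row $0$. Then there is a locally admissible pattern on the same set, supported in the rows $[-c_1,c_1]$, which has the same first and last columns as $p$, and whose column $0$ is that of a standard wall.
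\end{proposition}

\begin{proof}
For $a\in\W$, concatenate a transition from $a$ to $w_{[a]}$ placed far to the left and a transition from $w_{[a]}$ to $a$ placed far to the right. This gives $\tilde a\in X$ whose column $0$ is that of $w_{[a]}$. Since $\W$ is finite, there is $c_2$ such that each $\tilde a$ agrees with $a$ outside $[-c_2,c_2]^2$. Put $c_1=c_2+|\A|^2+1$.

Consider the directed graph on $\A$ with an arrow from $\alpha$ to $\beta$ when the word $\alpha\beta$, placed between two zero rows, is locally admissible. Row $0$ of $p$ is a path in this graph. During its first $|\A|$ steps it runs through a cycle $\gamma$, of length $q\leq|\A|$. If the part of the path after $\gamma$ has length at least $q|\A|$, it visits some vertex at two times that differ by a multiple of $q$. Delete the piece between these two times, and repeat $\gamma$ so as to restore the length. After finitely many such operations we have a path with the same length and the same endpoints, made of at most $|\A|$ steps, then copies of $\gamma$, then fewer than $|\A|^2$ steps.

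On $[-c_2-1,c_2+1]$ the new row agrees with a wall $a\in\W$. It remains to replace the columns $-c_2,\dots,c_2$ by those of $\tilde a$.
\end{proof}

For positive integers $\ell$ and $m$, put $T=[-\ell,\ell]\times[-m,3m]$. A \emph{tile with labels} $(g_1,g_2,g_3,g_4)\in G^4$ is a locally admissible pattern on $T$ which is zero on the four sides of $T$, except for the letters
$$s_{g_1}\text{ at }(-\ell,0),\qquad s_{g_2}\text{ at }(-\ell,2m),\qquad s_{g_3}\text{ at }(\ell,0),\qquad s_{g_4}\text{ at }(\ell,2m).$$

\begin{proposition}\label{proposition.tile}
One can choose $m>c_1$ and $\ell>c_1$ such that a tile with labels $(g_1,g_2,g_3,g_4)$ exists if and only if $g_1g_2=g_3g_4$.
\end{proposition}

\begin{proof}
For each quadruple with $g_1g_2=g_3g_4$, choose a transition from $w_{g_1}+w_{g_2}\up{n_0}$ to $w_{g_3}+w_{g_4}\up{n_0}$. Take $m>\max(c_1,n_0)$ such that these transitions are all supported in the rows $[-m+1,m-1]$.

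Start from $w_{g_1}+w_{g_2}\up{2m}$. Lower the upper wall one row at a time to the height $n_0$, apply the chosen transition, and raise the upper wall back to the height $2m$. The concatenation is a transition to $w_{g_3}+w_{g_4}\up{2m}$, supported in the rows $[-m+1,3m-1]$. If $\ell$ is large enough for the finitely many quadruples, its restriction to $T$ is the required tile.

Conversely, take a tile, repeat its first and last columns indefinitely, and add zero rows above and below. This is a transition from $w_{g_1}+w_{g_2}\up{2m}$ to $w_{g_3}+w_{g_4}\up{2m}$. Since $2m\geq n_0$, these walls have classes $g_1g_2$ and $g_3g_4$, which are equal by Proposition~\ref{proposition.group}.
\end{proof}

We fix such $\ell$ and $m$. For each quadruple with $g_1g_2=g_3g_4$ we fix one tile, called \emph{standard}. For $(1,1,1,1)$ we take the zero tile.

\subsection{The brick pattern}

Let
$$\Lambda_0=\{(2\ell i,2mj): i+j\text{ is even}\}\qquad\text{and}\qquad K=[1,4\ell-1]\times[1,2m-1].$$
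The \emph{bricks} are the rectangles $K+\lambda$ with $\lambda\in\Lambda_0$, and $\B$ is the set of bricks. The sites outside the bricks form the rows $\Z\times\{2mj\}$ and the vertical segments $(\{0\}\times[0,2m])+\lambda$. These rows are divided into \emph{edges} $[2\ell i,2\ell(i+1)]\times\{2mj\}$. Each edge has one brick below it and one brick above it.

The rectangles $T+\lambda$, $\lambda\in\Lambda_0$, cover $\Z^2$ and overlap only along their sides, and every $2\times2$ square lies in one of them. The sides of $T+\lambda$ are contained in bricks, except for the midpoints of four edges (see Figure~\ref{figure.bricks}).

\begin{figure}[!ht]\centering
\begin{tikzpicture}[scale=1]
\fill[black!10] (-1,-0.6) rectangle (1,1.8);
\foreach \y in {-1.2,0,1.2,2.4} \draw[very thick] (-4.6,\y)--(4.6,\y);
\foreach \x in {-4,0,4} \draw[very thick] (\x,0)--(\x,1.2);
\foreach \x in {-2,2}{\draw[very thick] (\x,-1.2)--(\x,0);\draw[very thick] (\x,1.2)--(\x,2.4);}
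\draw[dashed] (-1,-0.6) rectangle (1,1.8);
\foreach \x in {-1,1} \foreach \y in {0,1.2} \fill (\x,\y) circle (2.5pt);
\draw (-1,0) node[below left]{$g_1$};
\draw (-1,1.2) node[above left]{$g_2$};
\draw (1,0) node[below right]{$g_3$};
\draw (1,1.2) node[above right]{$g_4$};
\draw (-2.5,0.6) node{$b_W$};
\draw (2.5,0.6) node{$b_E$};
\draw (0,-0.9) node{$b_S$};
\draw (0,2.1) node{$b_N$};
\end{tikzpicture}
\caption{The rectangle $T$, in grey, with its four labels and the four bricks that it meets.}
\label{figure.bricks}
\end{figure}

Join two bricks when they lie on the two sides of an edge. They then differ by $\pm(2\ell,2m)$ or $\pm(2\ell,-2m)$, and these vectors generate $\Lambda_0$. So this graph on $\B$ is a square lattice. Its faces are the cycles $b_S,b_W,b_N,b_E$ of Figure~\ref{figure.bricks}, one for each rectangle $T+\lambda$.

Let $h\in G^{\B}$. Give the label $h(b)^{-1}h(b')$ to the edge which has $b$ below it and $b'$ above it. Around each $T+\lambda$ we get
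$$g_1g_2=h(b_S)^{-1}h(b_N)=g_3g_4,$$
so we can put on $T+\lambda$ the standard tile with these labels. The tiles agree on their common sides, and they form a configuration $\iota(h)\in X$. Conversely, a labelling of the edges which satisfies $g_1g_2=g_3g_4$ on all faces of the square lattice comes from a function $h$. This function is unique up to left multiplication by a constant.

\begin{fact}\label{fact.iota}
The map $\iota:G^{\B}\to X$ commutes with $\Lambda_0$, and its image is the set of configurations with a standard tile on each $T+\lambda$. Each tile of $\iota(h)$ depends only on the values of $h$ on the four bricks that it meets. One has $\iota(h)=\iota(h')$ if and only if $h'=gh$ for some $g\in G$.
\end{fact}

\subsection{Reduction to the normal form}\label{subsection.normal}

\begin{definition}
A \emph{round} is given by a rectangle $D$, a subgroup $\Lambda\subset\Z^2$ of finite index such that the translates $D+\lambda$, $\lambda\in\Lambda$, are at distance at least $2$ from each other, and a map $f$ from the set of locally admissible patterns on $D^{+1}$ to itself which changes letters only in $D$. The round acts on $X$ by applying $f$ on every $D^{+1}+\lambda$.
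\end{definition}

No application of $f$ changes a letter read by another one. By (H1), applying $f$ on any subfamily of the translates gives a configuration of $X$.

Put $\Lambda=8\ell\Z\times4m\Z\subset\Lambda_0$. We transform a configuration $x\in X$ in three stages. Each stage uses one round for each $\Lambda$-orbit of bricks, edges or rectangles $T+\lambda$. On the patterns which are not of the form described, $f$ is the identity.

\begin{enumerate}
\item \emph{Erasing the bricks.} Take $D=K^{+1}$ and its translates by $\Lambda_0$. By (H2), a pattern on $D^{+1}$ which appears in $X$ can be modified in $D$ so that it becomes zero on $K$. This changes nothing in the other bricks. At the end of the stage, the configuration is zero on all bricks.

\item \emph{Labelling the edges.} Take for $D$ the rectangle $[-\ell+1,\ell-1]\times[-m+1,m-1]$, translated to the midpoint of an edge. These rectangles are pairwise disjoint. In each of them, and in the rows just above and below it, the configuration is zero outside the edge. Apply Proposition~\ref{proposition.edge} with $k=\ell-1$. At the end of the stage, each midpoint carries a letter $s_g$, and all other sites on the sides of the rectangles $T+\lambda$ carry $0$. So each $T+\lambda$ carries a tile.

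\item \emph{Replacing the tiles.} By Proposition~\ref{proposition.tile}, the labels of each tile satisfy $g_1g_2=g_3g_4$. Take for $D$ the interior of $T+\lambda$, and replace the tile by the standard tile with the same labels.
\end{enumerate}

Let $P:X\to X$ be the composition of these rounds. For $U\subset\Z^2$, let $P_U:X\to X$ be obtained by performing the same rounds, but only on the translates $D+\lambda$ contained in $U$. Let $t$ be the number of rounds, let $\delta$ bound the diameters of the sets $D^{+1}$, and put $c=t\delta$. One round transmits information over a distance at most $\delta$, so induction on the rounds gives the last two assertions below.

\begin{fact}\label{fact.normal}
The map $P$ is a composition of finitely many rounds and $P(X)\subset\iota(G^{\B})$. For all $U\subset\Z^2$, $x\in X$ and $v\in\Z^2$:
\begin{enumerate}
\item $P_Ux=x$ outside $U$, and if $U$ is finite then $x$ is joined to $P_Ux$ by at most $t|U|$ moves of size $\delta$, all in $U$;
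\item the letter $(P_Ux)_v$ depends only on the restriction of $x$ to $\{v\}^{+c}$;
\item $(P_Ux)_v=(Px)_v$ whenever $\{v\}^{+c}\subset U$.
\end{enumerate}
\end{fact}

\section{Proof of the main theorem}\label{section.main}

\begin{theorem}\label{theorem.main}
Let $X\subset\A^{\Z^2}$ be a subshift of finite type which is strongly irreducible, or which has the uniform filling property.
\begin{enumerate}
\item $X$ has the generalized pivot property. More precisely, there are $\rho$ and $C$ such that two configurations which agree outside an $n\times n$ square $S$ are joined by at most $Cn^2$ moves of size $\rho$, all in $S^{+Cn}$.
\item Every invariant Markov cocycle on $X$ is of the form $d\varphi$ with $\varphi$ local. For each $r$, the invariant Markov cocycles of range $r$ form a space of finite dimension.
\item Every shift-invariant Markov random field with support $X$ is a Gibbs measure on $X$ for a shift-invariant interaction of finite range.
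\end{enumerate}
\end{theorem}

The third assertion follows from the second one by Fact~\ref{fact.measure}. A grouping changes only the constants in the first assertion. It preserves the Markov cocycles, and by Fact~\ref{fact.average} it suffices to show that the invariant ones are periodically Gibbs. So we may assume that $X$ satisfies (H1)--(H5), and we use the notation of Section~\ref{section.walls}.

\subsection{Lifting asymptotic pairs}

A \emph{lift} of $x\in X$ is a function $h\in G^{\B}$ with $\iota(h)=Px$. By Facts~\ref{fact.iota} and~\ref{fact.normal}, each configuration has exactly $|G|$ lifts.

Suppose that $x$ and $y$ agree outside an $n\times n$ square $S$, and let $h$ and $h'$ be lifts of $x$ and $y$. The configurations $Px$ and $Py$ agree outside $S^{+c}$. In the square lattice $\B$, take a box of side $O(n)$ which contains both bricks adjacent to each edge whose midpoint is in $S^{+c}$. If $b$ and $b'$ are adjacent bricks outside this box, then $h(b)^{-1}h(b')=h'(b)^{-1}h'(b')$, that is $h'(b)h(b)^{-1}=h'(b')h(b')^{-1}$. The complement of a box is connected, so $h'h^{-1}$ is constant there. Multiplying $h'$ on the left by a constant gives the following.

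\begin{fact}\label{fact.lift}
If $x$ and $y$ agree outside an $n\times n$ square $S$, then for each lift $h$ of $x$ there is a unique lift $h'$ of $y$ which differs from $h$ on finitely many bricks. These bricks are at distance $O(n)$ from $S$, and $h\mapsto h'$ is a bijection between the lifts.
\end{fact}

\subsection{The generalized pivot property}\label{subsection.pivot}

Let $x,y,h,h'$ be as in Fact~\ref{fact.lift}. Changing one brick at a time gives a sequence $h=h_0,h_1,\dots,h_k=h'$ with $k=O(n^2)$. The configurations $\iota(h_i)$ and $\iota(h_{i+1})$ differ only in the four tiles which meet one brick. Let $V$ be a square of side $O(n)$ containing $S^{+c}$ and all these tiles, and put $U=V^{+(c+1)}$.

By Fact~\ref{fact.normal}, we have $P_Ux=\iota(h)$ and $P_Uy=\iota(h')$ on $V^{+1}$, and $P_Ux=P_Uy$ outside $V$. Each $\iota(h_i)$ agrees with $\iota(h)$ outside $V$. So the configuration $z_i$ equal to $\iota(h_i)$ on $V$ and to $P_Ux$ elsewhere belongs to $X$. The sequence $z_0,\dots,z_k$ joins $P_Ux$ to $P_Uy$ by moves of bounded size. By Fact~\ref{fact.normal} again, $O(n^2)$ moves in $U$ join $x$ to $P_Ux$, and likewise $P_Uy$ to $y$. This proves the first assertion of Theorem~\ref{theorem.main}.

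We fix a $\rho\times\rho$ square $Q$. An invariant cocycle is now determined by its values on the pairs with $\Diff(x,y)\subset Q$. If it is Markov of range $r$, these values depend only on the restrictions of $x$ and $y$ to $Q^{+r}$. This proves the statement on the dimension.

\subsection{The effect of a round on a Markov cocycle}

Let $\Delta$ be an invariant Markov cocycle of range $r$. We write $\Delta\circ\Phi$ for the cocycle $(x,y)\mapsto\Delta(\Phi x,\Phi y)$.

Consider first a round $\Phi$, with rectangle $D$ and subgroup $\Lambda'$, such that the translates of $D$ are at distance greater than $r$ from each other. For $I\subset\Lambda'$, let $\Phi_I$ apply the round only on the translates indexed by $I$. The function
$$\varphi(x)=\Delta(\Phi_{\{0\}}x,x)$$
depends only on the restriction of $x$ to $D^{+r}$. No other translate of $D$ meets $D^{+r}$. Adding the elements of a finite set $I$ one at a time, we therefore get
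$$\Delta(\Phi_Ix,x)=\sum_{\lambda\in I}\varphi(\s^\lambda x).$$

Let $(x,y)$ be an asymptotic pair. If $I$ is large enough, the pairs $(\Phi_Ix,\Phi_Iy)$ and $(\Phi x,\Phi y)$ have the same difference set and coincide on its $r$-neighbourhood. So $\Delta$ takes the same value on them, and
$$\Delta(x,y)=\Delta(x,\Phi_Ix)+\Delta(\Phi_Ix,\Phi_Iy)+\Delta(\Phi_Iy,y)=\Delta(\Phi x,\Phi y)+d_{\Lambda'}\varphi(x,y).$$
Thus $\Delta-\Delta\circ\Phi$ is periodically Gibbs.

An arbitrary round is a finite composition of rounds of this kind: treat one after the other the cosets of a sufficiently sparse subgroup. So we can write $P=\Phi_k\circ\dots\circ\Phi_1$ with such rounds, and
$$\Delta-\Delta\circ P=\sum_{i=1}^k(\Delta-\Delta\circ\Phi_i)\circ\Phi_{i-1}\circ\dots\circ\Phi_1.$$
Each term is periodically Gibbs, since rounds are continuous and commute with subgroups of finite index.

\begin{fact}\label{fact.rounds}
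The cocycle $\Delta-\Delta\circ P$ is periodically Gibbs.
\end{fact}

\subsection{Markov cocycles on the normal form}

It remains to treat $\Delta\circ P$. Define a cocycle on the full shift $G^{\B}$ by
$$\Theta(h,h')=\Delta(\iota(h),\iota(h')).$$
By Fact~\ref{fact.iota}, it is invariant under $\Lambda_0$, it satisfies $\Theta(gh,gh')=\Theta(h,h')$ for $g\in G$, and it depends only on the values of $h$ and $h'$ within a bounded distance of the bricks where they differ.

We use the classical argument for a full shift. Identify $\B$ with $\Lambda_0$ and order it lexicographically. Let $h^{<b}$ be equal to $h$ on the bricks smaller than $b$ and to $1$ elsewhere, and define $h^{\leq b}$ in the same way. These two functions differ at most at $b$, so
$$\psi_b(h)=\Theta(h^{<b},h^{\leq b})$$
depends only on the values of $h$ in a box of fixed size centred at $b$. It vanishes when $h(b)=1$, and the functions $\psi_b$ are translates of each other. If $h=1$ outside a finite set, a telescoping sum gives $\Theta(1,h)=\sum_b\psi_b(h)$. Hence
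\begin{equation}\label{equation.theta}
\Theta(h,h')=\sum_{b\in\B}\big(\psi_b(h')-\psi_b(h)\big)
\end{equation}
when $h$ and $h'$ are both equal to $1$ outside a finite set. For a general asymptotic pair, neither side changes if we replace $h$ and $h'$ by $1$ outside a large finite set. So \eqref{equation.theta} holds for all asymptotic pairs.

Since $\Theta$ is invariant under left multiplication, \eqref{equation.theta} remains true with $\psi_b$ replaced by
$$\overline\psi_b(h)=\frac1{|G|}\sum_{g\in G}\psi_b(gh).$$
This function depends only on the restriction of $h$ to a box, up to left multiplication by a constant. It is therefore determined by the labels of the edges of this box, which can be read in $\iota(h)$. So the formula $\chi_b(x)=\overline\psi_b(h)$, where $h$ is any lift of $x$, defines a local function on $X$. Since $P$ commutes with $\Lambda$, we have $\chi_{b+\lambda}=\chi_b\circ\s^\lambda$ for $\lambda\in\Lambda$.

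For an asymptotic pair $(x,y)$, choose asymptotic lifts $h$ and $h'$ by Fact~\ref{fact.lift}. Then
$$\Delta(Px,Py)=\Theta(h,h')=\sum_{b\in\B}\big(\chi_b(y)-\chi_b(x)\big)=d_\Lambda\chi(x,y),$$
where $\chi$ is the sum of the $\chi_b$ over representatives of the $\Lambda$-orbits of bricks. Together with Fact~\ref{fact.rounds}, this shows that $\Delta$ is periodically Gibbs. Fact~\ref{fact.average} completes the proof of Theorem~\ref{theorem.main}. \qed

\subsection{Continuous cocycles}

The normal form also applies to cocycles of infinite range. For a function $\varphi$ on $X$ and a finite set $F$, put
$$\Var_F(\varphi)=\sup\{|\varphi(y)-\varphi(x)|:\Diff(x,y)\subset F\}\qquad\text{and}\qquad|\varphi|_F=\sum_{v\in\Z^2}\Var_F(\varphi\circ\s^v).$$

\begin{theorem}\label{theorem.sullivan}
Let $X$ be as in Theorem~\ref{theorem.main} and let $\Delta$ be an invariant continuous cocycle on $X$. There are local functions $\varphi_1,\varphi_2,\dots$ such that
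$$\Delta=\sum_{j\geq1}d\varphi_j\qquad\text{and}\qquad\sum_{j\geq1}|\varphi_j|_F<\infty\quad\text{for every finite }F.$$
\end{theorem}

In the terminology of~\cite{BGMMT21}, $\Delta$ is generated by a shift-invariant variation-summable interaction. It is shown there that one cannot require absolute summability, even on a full shift. The averaging and the iteration below follow~\cite{Sul73,BGMMT21}. The normal form supplies the cutoff that they need.

\begin{proof}
By averaging over cosets as in Fact~\ref{fact.average}, we may again assume (H1)--(H5). Put
$$\|\Delta\|=\sup\{|\Delta(x,y)|:\Diff(x,y)\subset Q\},$$
which is finite by compactness. By the first assertion of Theorem~\ref{theorem.main}, for each finite $F$ there is a constant $C_F$ such that, for all invariant cocycles $\Delta$ and all local functions $\varphi$,
\begin{equation}\label{equation.norms}
|\Delta(x,y)|\leq C_F\|\Delta\|\ \text{ if }\Diff(x,y)\subset F,\qquad\text{and}\qquad|\varphi|_F\leq C_F|\varphi|_Q.
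\end{equation}

\emph{The cutoff.} Let $B_n=[-n,n]^2$, let $U=\Z^2\setminus B_n$, and let $h$ be a lift of $x$. Let $h^{(n)}$ be equal to $h$ on the four bricks of each tile that meets $B_{n+c+1}$, and to $1$ on all other bricks. Then $\iota(h^{(n)})$ has finite support and is equal to $Px$ on $B_{n+c+1}$. By Fact~\ref{fact.normal}, $P_Ux$ is equal to $x$ on $B_n$ and to $Px$ outside $B_{n+c}$. So we can splice $P_Ux$ on $B_{n+c}$ with $\iota(h^{(n)})$ elsewhere. This gives a configuration $\tau_n(x,h)\in X$ of finite support which is equal to $x$ on $B_n$. Each of its letters depends only on $x$ and $h$ within a distance bounded independently of $n$, and its support is within a bounded distance of $B_n$. Define
$$\xi_n(x)=\frac1{|G|\,|B_n|}\sum_{h\text{ lift of }x}\Delta\big(\zero,\tau_n(x,h)\big).$$
The restrictions of the lifts to a box of bricks are determined by finitely many letters of $Px$, so $\xi_n$ is local.

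\emph{Approximation.} Suppose that $\Diff(x,y)$ is contained in a translate $S$ of $Q$. Pair the lifts of $x$ and $y$ as in Fact~\ref{fact.lift}, so that
\begin{equation}\label{equation.xi}
\xi_n(y)-\xi_n(x)=\frac1{|G|\,|B_n|}\sum_h\Delta\big(\tau_n(x,h),\tau_n(y,h')\big).
\end{equation}
There is a constant $\kappa$, independent of $n$, such that $\tau_n(x,h)$ and $\tau_n(y,h')$ agree outside $S^{+\kappa}$, and are equal if $S$ is at distance greater than $\kappa$ from $B_n$. By \eqref{equation.norms}, the quantity \eqref{equation.xi} is $O(\|\Delta\|/|B_n|)$, and it vanishes except for $O(|B_n|)$ positions of $S$. Hence
$$|\xi_n|_Q\leq C'\|\Delta\|,$$
where $C'$ depends neither on $n$ nor on $\Delta$.

Let $\varepsilon>0$. By uniform continuity there is $k\geq\kappa$ such that the values of $\Delta$ on two pairs with difference sets in $Q$ differ by at most $\varepsilon$ when the pairs coincide on $Q^{+k}$. If $S^{+k}\subset B_n$, each pair in \eqref{equation.xi} has difference set $\Diff(x,y)$ and coincides with $(x,y)$ on $S^{+k}$. Then \eqref{equation.xi} is within $\varepsilon/|B_n|$ of $\Delta(x,y)/|B_n|$.

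Apply this to all translates of a pair with $\Diff(x,y)\subset Q$. In the sum which defines $d\xi_n(x,y)$ there are $|B_n|-O(kn)$ terms of the kind just described, and $O(kn)$ other nonzero terms. Therefore
$$\|\Delta-d\xi_n\|\leq\varepsilon+O(k/n)\,\|\Delta\|,$$
and $\|\Delta-d\xi_n\|$ tends to $0$.

\emph{Iteration.} If $\|\Delta\|=0$ then $\Delta=0$ by \eqref{equation.norms}. In all cases we have found a local function $\varphi_1$ with $|\varphi_1|_Q\leq C'\|\Delta\|$ and $\|\Delta-d\varphi_1\|\leq\|\Delta\|/2$. The cocycle $\Delta-d\varphi_1$ is invariant and continuous, so we can repeat the construction. We obtain local functions $\varphi_j$ with
$$|\varphi_j|_Q\leq2^{1-j}C'\|\Delta\|\qquad\text{and}\qquad\Big\|\Delta-\sum_{i\leq j}d\varphi_i\Big\|\leq2^{-j}\|\Delta\|.$$
The two assertions of the theorem follow from \eqref{equation.norms}.
\end{proof}

\end{document}
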